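\documentclass[12pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb,enumerate,times}
\newcommand{\dist}{{\rm dist}}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\eps}{\varepsilon}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\begin{document}

\title{Diffuse Reflection Radius for Several Light Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $k$ above an absolute constant and every $n\geq 2k+3$, a simple $n$-gon in general position can be illuminated by $\floor{n/(2k+3)}$ point sources with at most $k$ \emph{diffuse reflections}, and some polygons need this many. Consequently, the worst-case number of reflections for $g$ sources is exactly $\floor{(n-g-1)/(2g+2)}$ once $n/g$ exceeds an absolute constant. The case $g=1$ is the bound $\floor{(n-2)/4}$ of Fox-Epstein, T\'oth, and Winslow.
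\end{abstract}

\section{Introduction}

A matte wall sends the light it receives back in every direction. A \emph{diffuse reflection path} in a simple polygon $P$ is a polygonal path that turns only in the relative interiors of edges of $P$, and whose segments run through ${\rm int}(P)$ except at their endpoints. A point $s$ \emph{illuminates} a point $t$ \emph{with $k$ reflections} if such a path with at most $k$ interior vertices joins them. Fox-Epstein, T\'oth, and Winslow~\cite{FTW16} determined how many reflections one well-placed source may need. We treat any number of sources.

\begin{theorem}\label{thm:main}
There is an absolute constant $k_0$ such that the following holds for all $k\geq k_0$ and $n\geq 2k+3$. Every simple polygon $P$ with $n$ vertices, no three collinear, has a set of at most $\floor{n/(2k+3)}$ interior points that together illuminate ${\rm int}(P)$ with $k$ reflections. For all $k\geq 0$ and $n\geq 2k+3$, some such polygon requires $\floor{n/(2k+3)}$ sources.
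\end{theorem}

Let $R_g(P)$ be the least $k$ for which $g$ interior sources can illuminate ${\rm int}(P)$ with $k$ reflections, so that $R_1(P)$ is the \emph{diffuse reflection radius}. Solving $\floor{n/(2k+3)}\leq g$ for $k$ gives the following.

\begin{theorem}\label{thm:radius}
Let $g\geq 1$ and $k=\floor{(n-g-1)/(2g+2)}$. Every simple $n$-gon $P$ in general position satisfies $R_g(P)\leq\max(k,k_0)$. If $k\geq k_0$, then equality holds for some such $P$.
\end{theorem}

The constant $k_0$ depends on neither $n$ nor $g$. It is large and we do not estimate it. The exact bound for $1\leq k<k_0$ is not settled here.

\paragraph{Motivation and Related Work.}
For $k=0$, the formula in Theorem~\ref{thm:main} is that of Chv\'atal's art gallery theorem~\cite{Chv75}. Shermer~\cite{She89} proved the tight bound $\floor{n/(2k+3)}$ for guards that see along arbitrary paths with $k+1$ links, and our lower bound is essentially his. Theorem~\ref{thm:main} says that for large $k$, forcing all turns onto the walls costs nothing in the worst case.

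Barequet et al.~\cite{BCF+16} proved that any interior point of a simple $n$-gon illuminates any other with $\floor{n/2}-1$ reflections. Fox-Epstein et al.~\cite{FTW16} proved the tight bound $R_1(P)\leq\floor{(n-2)/4}$ for all $n$, and found a suitable source in $O(n\log n)$ time. For several sources, Vaezi, Roy, and Ghodsi~\cite{VRG} showed that $k$ diffuse reflections reduce $\alpha$ vertex guards to $\ceil{\alpha/(1+\floor{k/8})}$. With Chv\'atal's theorem this gives about $8n/(3k)$ sources, against about $n/(2k)$ in Theorem~\ref{thm:main}.

\paragraph{Proof Technique.}
Art gallery theorems are usually proved by cutting along diagonals. This is difficult here, because a diagonal does not reflect light. We instead charge $2k+3$ different vertices to each source. The reflection distance on the walls turns out to be Gromov hyperbolic (Section~\ref{sec:prelim}), so the greedy covering method of Chepoi and Estellon~\cite{CE07} applies. It loses a constant number of vertices per source. To recover them, we describe the places where light spreads at the slowest possible rate (Section~\ref{sec:bottle}), and deduce that any small neighborhood can be illuminated from each of $2k+3$ vertices (Section~\ref{sec:witness}). When two distant neighborhoods compete for such a vertex, one source serves both (Section~\ref{sec:place}).

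\section{Preliminaries}\label{sec:prelim}

Let $P$ be a simple polygon with $n$ vertices, no three collinear. All implicit constants are absolute. Two points \emph{see} each other if the relative interior of the segment between them lies in ${\rm int}(P)$. A \emph{chord} is such a segment with both ends on $\partial P$. A \emph{wall point} is a point of $\partial P$ other than a vertex. Among interior and wall points, seeing is an open relation. A point is \emph{generic} if it lies on no line through two vertices, except the line of the edge or chord from which it is chosen.

The \emph{inner side} of an edge $e$ is the open halfplane that $e$ faces. The \emph{extension} of $e$ beyond a reflex endpoint is a chord that ends at a wall point $x$. The wall points near $x$ on the inner side of $e$ see all of $e$. At a convex endpoint, the nearby points of the adjacent edge do so. In particular,
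\begin{equation}\label{eq:edge}
\text{every edge is seen in its entirety from some wall point.}
\end{equation}

A point \emph{next to} a vertex $v$ is a generic interior point, sufficiently close to $v$, on the inner sides of both edges at $v$. If every point of a compact set is seen by $v$ or lies on an edge at $v$, then the points next to $v$ see the whole set.

\subsection{A hyperbolic metric on the boundary}

Define a graph $H$ on the points of $\partial P$. Two wall points are adjacent if they see each other. Each vertex of $P$ is adjacent to just one wall point, chosen on an incident edge. Let $\dist$ denote distance in $H$. We use the following criterion, which builds on work of Masur and Schleimer~\cite{MS13}.

\begin{theorem}[Bowditch {\cite[Proposition 3.1]{Bow14}}]\label{thm:bow}
Suppose that any two nodes $x,y$ of a connected graph are assigned a connected subgraph $\Gamma(x,y)$ containing them. Assume that $\Gamma(x,y)$ has diameter at most $h$ when $x,y$ are equal or adjacent, and always lies within distance $h$ of $\Gamma(x,z)\cup\Gamma(z,y)$. Then the graph is hyperbolic, and $\Gamma(x,y)$ is at bounded Hausdorff distance from every shortest $x$-$y$ path. Both constants depend only on $h$.
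\end{theorem}

\begin{lemma}\label{lem:metric}
\begin{enumerate}[(a)]
\item If $x,y\in\partial P$ and $xy\subset P$, then $\dist(x,y)=O(1)$. The same holds if $x$ is a vertex and $y$ is a wall point seen from a point next to $x$.
\item There is an integer $\delta=O(1)$ such that, for all $w,x,y,z\in\partial P$,
\[\dist(w,x)+\dist(y,z)\leq\max\{\dist(w,y)+\dist(x,z),\ \dist(w,z)+\dist(x,y)\}+2\delta.\]
\item If the Euclidean shortest path in $P$ between $x,y\in\partial P$ bends at $v$, then $\dist(x,v)\leq\dist(x,y)+O(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Wall points of one edge are within distance 2 by~\eqref{eq:edge}. A point that sees a vertex $v$ also sees wall points near $v$ on one of its edges, because one of the two angles it determines at $v$ is less than $\pi$. The two edges at $v$ contain wall points within distance 2: this is clear if $v$ is convex, and otherwise a point near the end of an extension at $v$ sees both edges. These facts prove the claim for chords and for parts of edges. A segment in $P$ between boundary points consists of at most three such pieces. The second claim follows by letting the point next to $x$ tend to $x$, since there are finitely many edges.

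(b,c) List $x$, the bends of the Euclidean shortest path from $x$ to $y$, and $y$. Join consecutive entries by paths of length $O(1)$ in $H$ to obtain $\Gamma(x,y)$. The first hypothesis of Theorem~\ref{thm:bow} is immediate. After their common parts are removed, the Euclidean shortest paths among $x,y,z$ bound a possibly empty polygon formed by three reflex chains. In a triangulation of it, every reflex vertex has a diagonal, and this diagonal ends on another chain. So (a) gives the second hypothesis, and Theorem~\ref{thm:bow} yields (b) and (c).
\end{proof}

\subsection{Frames}

The frames below are a variant of the regions $R_k$ of Barequet et al.~\cite{BCF+16}. The two kinds of steps and the amortization in Lemma~\ref{lem:growth} are adapted from their work. We need a version that starts anywhere and follows many sources at once.

A \emph{light sequence} is a sequence $L_0\subseteq L_1\subseteq\cdots$ of relatively closed sets of wall points such that every wall point seen from $L_i$ lies in $L_{i+1}$. For an interior or wall point $s$, let $L_i(s)$ be the relative closure of the set of wall points that $s$ illuminates with $i$ reflections. By openness this is a light sequence, and $s$ illuminates with $i$ reflections every interior point seen from $L_{i-1}(s)$. Any intersection of light sequences is a light sequence. A vertex is \emph{lit at time $i$} if it is seen from $L_{i-1}$ or lies on an edge that meets $L_{i-1}$.

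Let $ab$ be a chord from a vertex $a$ to a wall point $b$. One of the two closed subpolygons it bounds is a \emph{pocket} $U$ if the other has angle at least $\pi$ at $a$. We use the following notation for every pocket.
\begin{itemize}\itemsep 0pt
\item The chord $ab$ is the \emph{window}, the reflex vertex $a$ is the \emph{apex}, and $b$ is the \emph{foot}.
\item The \emph{base} $e$ is the edge containing $b$, and $c$ is its endpoint in $U$.
\item The \emph{lead edge} $l=ad$ is the edge at $a$ that lies in $U$.
\item The vertices of $P$ in $U$ other than $a$ are \emph{dark}.
\end{itemize}
A point \emph{sees into} $U$ if it sees a wall point of $U$. Given a light sequence, a \emph{frame at time $i$} is a possibly empty family of pockets with disjoint interiors such that:
\begin{enumerate}\itemsep 0pt
\item[$\mathbf{F}_1$] for each pocket $U$, the set $L_i$ contains an arc of the base that lies outside $U$ and ends at $b$;
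\item[$\mathbf{F}_2$] if a wall point outside the pockets sees a wall point of a pocket, not on the base of that pocket, then it lies in $L_{i+1}$.
\end{enumerate}
A pocket $U$ is \emph{saturated} if every wall point outside $U$ that sees into $U$ lies in $L_i$. A frame is saturated if all its pockets are. A \emph{twin} is a frame of two pockets with the same base. A frame is \emph{safe} if it is saturated or a twin.

A \emph{step} replaces a pocket $U$ by smaller pockets. Its \emph{gain} is the number of vertices that cease to be dark.

\smallskip\noindent{\bf Point step.}
Choose $b^*$ on the arc in $\mathbf{F}_1$ so close to $b$ that all points of $b^*b$ other than $b$ are generic. Replace $U$ by the pockets of the visibility polygon of $b^*$ that lie in $U$. The vertex $c$ is always gained. If nothing else is gained, then either $U$ is a triangle and disappears, or the extension of $e$ beyond $c$ ends on $l$ and is the window of the only new pocket. In the latter case the step is \emph{slow}. It removes a triangle from $U$, and the new base is $l$.

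\smallskip\noindent{\bf Wide step.}
This requires $U$ to be saturated. Shorten $ab$ slightly to a segment with generic endpoints that still sees $bc$, $ad$, and every dark vertex seen from the relative interior of $ab$. Replace $U$ by the pockets, within $U$, of the weak visibility polygon of this segment. Every point of $U$ seen from the segment is seen from $L_i$: perturb the line of sight and extend it backwards to a wall point. Both $c$ and $d$ are gained.

\smallskip
Suppose that all pockets of a frame at time $i$ take the same kind of step. All gained vertices are lit at time $i+1$, and all interior points of $P$ that leave the pockets are seen from $L_i$. The new pockets contain no wall point of the old segments $bc$. Hence $\mathbf{F}_2$ gives:
\begin{enumerate}
\item[$\mathbf{S}$] A wall point outside the new pockets that sees into one of them lies in $L_{i+1}$, unless the steps were point steps and it lies on one of the old segments $bc$.
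\end{enumerate}
The exceptional points lie in $L_{i+2}$ by~\eqref{eq:edge}. So the new pockets form a frame at time $i+1$. The \emph{standard process} takes wide steps when the frame is saturated, and point steps otherwise.

The next lemma provides initial frames.

\begin{lemma}\label{lem:start}
For every vertex $t$ and every $\rho\geq0$, there is a family of pockets with disjoint interiors whose dark vertices and wall points are at distance greater than $\rho$ from $t$, while all other points of $\partial P$ are within distance $\rho+O(1)$ of $t$.
\end{lemma}
\begin{proof}
Let $X$ be the set of endpoints of the edges that come within distance $\rho$ of $t$. Start with the pockets of the visibility polygon of $t$. While some pocket has a dark vertex in $X$, replace it by its parts hidden from its apex. Every apex used is a bend of the Euclidean shortest path from $t$ to a vertex of $X$. Now apply Lemma~\ref{lem:metric}(a,c).
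\end{proof}

\subsection{Gates and the potential}

A \emph{gate} is a pocket with at least three dark vertices, of which only $c$ and $d$ are seen from the relative interior of the window. We call $c,d$ its \emph{corners} and $bc,ad$ its \emph{sides}.

\begin{lemma}\label{lem:gate}
In a gate, $cd$ is a diagonal and $abcd$ is a simple quadrilateral. The chords that cross both $ab$ and $cd$ end, beyond $cd$, in an interval $\sigma$ of a single edge $f$. Call the corner nearer to the line of $f$, and its side, \emph{lower} (break a tie arbitrarily). Then:
\begin{enumerate}[(a)]\itemsep 0pt
\item The quadrilateral is convex at the lower corner.
\item If it is convex at $d$, then $\sigma$ meets the inner side of $l$, and every point of $\sigma$ there sees all wall points of $ad$. The same holds for $c$, $e$, and $bc$.
\item There is a vertex $v$ beyond $cd$ such that the points next to $v$ see all of $cd$ and $\sigma$, and the points of the lower side near the lower corner see $v$.
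\end{enumerate}
\end{lemma}
\begin{proof}
Triangulate the gate. The triangle on $ab$ has third vertex $c$ or $d$, say $c$. The third vertex of the next triangle, on $ac$, is seen from points of $ab$ near $a$, so it is $d$. The other case is symmetric. The points $z$ of the window that see through $cd$ form an interval. None sees a vertex beyond $cd$, so by continuity they all see the same edge $f$ there.

(a) Suppose the quadrilateral is reflex at, say, $c$. Letting $z$ tend to the line $cd$ shows that the ray from $c$ through $d$ meets $f$ at or beyond $d$. So $d$ is strictly lower than $c$.

(b) A chord parallel and close to $ad$ gives a point of $\sigma$ on the inner side. If such a point $p$ sees $z\in ab$, then $pdaz$ is a convex quadrilateral in $P$.

(c) The convex hull of $cd\cup\sigma$ is the closure of the region seen from the window beyond $cd$, so it lies in $P$. One of its sides joins the higher corner to $f$. Slide the end of this side along $f$, away from $\sigma$, until the side contains another vertex $v$. This happens at the endpoint of $f$ at the latest. The region stays convex, since we rotate about the corner farther from the line of $f$. It lies in $P$, and $v$ is on the inner side of the edge containing the lower side. Both claims follow.
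\end{proof}

For a frame at time $i$, let $m$ be the number of dark vertices and $\mu=n-m$. Put $\eps=0$ if the frame is safe and $\eps=1$ otherwise. Its \emph{potential} is
\[\Phi=\mu-2i-\eps.\]

\begin{lemma}\label{lem:growth}
In the standard process, $\Phi$ does not decrease as long as the frames are nonempty. Starting at time $i$, the process reaches the empty frame by time $i+\ceil{(m+\eps)/2}$.
\end{lemma}
\begin{proof}
The total gain is at least 1, and it is at least 2 from a safe frame if a pocket remains. It suffices to show that the next frame is safe whenever equality holds.

Suppose that an unsafe frame gains 1, or a twin gains 2 by point steps. All new windows lie on the line of the old base. Neither that base nor another new pocket sees into a new pocket, so the next frame is saturated by $\mathbf S$.

Suppose that wide steps gain 2 and a pocket remains. Then the frame is a single gate. If a corner is an endpoint of $f$, one pocket remains, and it is saturated by $\mathbf S$. Otherwise the next frame is a twin with base $f$.

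Thus $m+\eps$ drops by at least 2 in each step but the last.
\end{proof}

\section{Bottlenecks}\label{sec:bottle}

In this section we show that the potential can be raised quickly unless the process meets one of three configurations (Lemma~\ref{lem:bottle}). Let $F$ be a frame at time $i$. A frame $G$ at time $j\geq i$ is a \emph{successor} of $F$ if its pockets lie in pockets of $F$, and every vertex dark in $F$ but not in $G$ is lit at time $j+1$. This relation is transitive. A successor \emph{improves} $F$ if it is empty or has larger potential. The \emph{back point} of a pocket is the end of the extension of its lead edge beyond the apex.

\begin{lemma}\label{lem:shortcut}
Let $U$ be a pocket of a frame at time $i$ whose point step is slow. Suppose that $L_i$ contains the wall points near the back point on the inner side of $l$. Then $d$ is lit at time $i+1$. If the following point step in $U$ also has gain $1$, then two point steps in $U$ and one in every other pocket give a successor at time $i+1$.
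\end{lemma}
\begin{proof}
These wall points see all of $l$. If the second step is slow, they also see an arc ending at its new foot, which gives $\mathbf F_1$. The second step gains $d$, and the wall points it removes lie on $l$ or are limits of points seen from $l$. This gives $\mathbf F_2$.
\end{proof}

We call this successor a \emph{shortcut}. The next lemma shows that certain frames are as good as safe ones.

\begin{lemma}\label{lem:split}
Let $F$ be a frame at time $i$ with the following properties.
\begin{enumerate}[(i)]\itemsep 0pt
\item Every wall point outside the pockets that sees into a pocket lies in $L_i$.
\item If $F$ consists of two pockets joined by a chord, then one of the two boundary arcs between them joins their feet, contains at most one vertex, and has its wall points in $L_i$.
\end{enumerate}
Then by time $i+2$ some successor of $F$ is empty or has potential at least $\mu-2i$.
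\end{lemma}
\begin{proof}
We are done if one of the frames at times $i,i+1,i+2$ is saturated or empty, if a round of point steps gains at least 3, or if $F$ has a shortcut. So assume that $F$ has two pockets $U,U'$ joined by a chord, and that every step in each has gain 1. Primes refer to $U'$.

Suppose that $U'$ is a triangle. The remaining window lies on the line of $e$, and only points of $e'$ can violate saturation. If $e'=e$, or if $e,e'$ meet at a reflex vertex, then $e'$ misses the inner side of $e$ and cannot see through that window. If they meet at a convex vertex, then $L_{i+1}$ contains all wall points of $e'$ by (ii). In both cases the next frame is saturated.

Suppose now that both first steps are slow. By symmetry, assume that after two steps $U$ contains an unsaturated pocket. Its window lies on the line of $l$. By $\mathbf S$, some point $y$ that sees into it lies in $Z$, the union of $l'$ and whatever remains of $U'$. Let $x$ be the back point of $U$. The line of sight from $y$ meets the line of $l$ in the window, so it does not cross the chord $ax$. Hence $b,b',y,x,a$ occur in this order along $\partial P$.

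If $x\notin U'$, then $U$ has a shortcut by (i). Otherwise $x\in Z$, so the chord $ax$ meets the line of $l'$ on the ray from $a'$ along $l'$. The extension of $l'$ beyond $a'$ therefore does not cross $ax$. It ends on the arc between $a'$ and $a$, outside both pockets, and $U'$ has a shortcut.
\end{proof}

The hypotheses hold after a wide step of gain 3 from a single pocket. Indeed, (i) is $\mathbf S$. Each new window lies on a line of sight that starts at the old window and passes the apex before reaching the foot. So a chord joining two new pockets has both apices on the side of the old window and both feet on the other side. The arc between the feet is seen from the old window, and only one gained vertex is left for it.

\subsection{Double horns}

A \emph{double horn} is a run of the standard process in which every frame $\{U_j,U'_j\}$ is unsafe, every step is slow, and there is no shortcut. Here $j$ is the time. Let $e_j$, $b_j$, and $c_j$ be the base, the foot, and the dark endpoint of the base of $U_j$. Then $e_j=c_{j-2}c_j$, and the window of $U_{j+1}$ is the extension $c_jb_{j+1}$ of $e_j$. The edges $e_j$ thus alternate between two reflex chains. Primes refer to the second horn.

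The wall points of $e_j$ and $e'_j$ have \emph{level} $j$. Other wall points have level $+\infty$ if they lie in the last two pockets of the run, and $-\infty$ if not. The points of level at least $j$ span two arcs of $\partial P$, namely $S_j$ in the first horn and $S'_j$ in the second. Let $c_{j-2}x_j$ be the extension of $e_j$ beyond $c_{j-2}$. It cuts off a pocket $Q_j$ that contains $e_{j-2}$.

\begin{lemma}\label{lem:horn}
The following hold when $j$ is at least $20$ away from both ends of a double horn.
\begin{enumerate}[(a)]\itemsep 0pt
\item A wall point of level at least $j+3$ sees only wall points of level at least $j-2$.
\item We have $x_j\in e'_p$ with $j-2\leq p\leq j$, and $c'_{p-2}$ is the endpoint of $e'_p$ in $Q_j$. The points $x_j$ and $x_{j+1}$ lie on different chains of the second horn.
\end{enumerate}
\end{lemma}
\begin{proof}
The point $x_j$ is the back point of $U_{j-1}$. As there is no shortcut, $\mathbf S$ forces $x_j\in e'_{j-2}\cup U'_{j-1}$. Thus
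\begin{equation}\label{eq:level}
x_j\in S'_{j-2},\qquad\text{and symmetrically}\qquad x'_j\in S_{j-2}.
\end{equation}
The part of $\partial P$ between $Q_j$ and $Q_{j+1}$ therefore consists of $S_j$ and the arc $I_j\subseteq S'_{j-2}$ from $x_j$ to $x_{j+1}$. A chord that starts at level at least $j+3$ in the first horn and leaves $U_j$ crosses the windows of $U_{j+2}$ and $U_{j+1}$. These lie on the lines of $e_{j+1}$ and $e_j$, so the chord cannot enter $Q_{j+1}$ or $Q_j$. It ends in $S_j\cup I_j$, which proves (a).

Points near $x_j$ see $e_j$. So by (a), the levels of $x_j$ and $x_{j+1}$ are at most $j+5$ and $j+6$. The previous paragraph also shows that $x_{j+10}\in I_j$, and this point has level at least $j+8$ by~\eqref{eq:level}. Along $S'_{j-2}$ the level first rises and then falls. Hence $x_j$ and $x_{j+1}$ lie on different chains, and if $x_j\in e'_p$, then $c'_{p-2}\in Q_j$. The extension of $e'_p$ beyond $c'_{p-2}$ cannot meet the window of $Q_j$, so $x'_p\in Q_j$. In the first horn, $Q_j$ contains only levels up to $j-2$. Now~\eqref{eq:level} gives $p\leq j$.
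\end{proof}

\subsection{Runs of constant potential}

Fix a large absolute constant $\lambda$, whose size is dictated by Case~3 of Lemma~\ref{lem:catch}. A frame in the standard process is a \emph{bottleneck} if it is one of the following.
\begin{enumerate}\itemsep 0pt
\item[$\mathbf B_1$] A single saturated gate in which a corner is an endpoint of $f$, or the endpoint of the base outside the gate is reflex.
\item[$\mathbf B_2$] A single unsaturated gate in which $c$ is an endpoint of $f$, followed by an unsafe frame.
\item[$\mathbf B_3$] The middle frame of a double horn of length $2\lambda$.
\end{enumerate}

\begin{lemma}\label{lem:bottle}
Let $F$ be a nonempty frame. Within $O(1)$ time units, either some successor improves $F$, or the standard process from $F$ reaches a bottleneck with the same potential. At a bottleneck, the wall points in the pockets that are seen from wall points outside the pockets are within distance $O(1)$ of each other.
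\end{lemma}
\begin{proof}
Assume that nothing improves $F$ for a sufficiently long constant time. The frames of the standard process are then nonempty and have equal potential.

\emph{Every saturated frame is a single gate.} Otherwise its gain is 3. If it is a single pocket, Lemma~\ref{lem:split} gives an improvement. If not, it consists of a gate and a triangle. The next frame is then safe, which is also an improvement.

\emph{An unsafe single pocket of gain $2$ is of type $\mathbf B_2$.} The next frame must be unsafe. Sweep a ray about $b^*$ from $a$ to $c$. Each new pocket lies either before or after its window in this sweep. The angle about $b^*$ is monotone along a chord. So the pockets that lie after their windows are seen neither from each other nor from $bc$. By $\mathbf S$, some pocket must therefore lie before its window. Its apex is the only vertex that the sweep meets between $a$ and $c$, and this vertex ends the first edge hit. So it is $d$, and all later rays hit one edge $f$. If $c$ were reflex, the next frame would be a twin with base $f$. Hence $c$ is an endpoint of $f$. By the choice of $b^*$, the relative interior of $ab$ sees no further vertex, so the pocket is a gate.

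Consider any frame of one pocket after the first frame. Unless it is of type $\mathbf B_2$, it or the next frame is a saturated gate. If this gate comes from a wide step, its predecessor is a gate with a corner on $f$. If it comes from a slow step, its base is the old lead edge, whose outer endpoint is reflex. Either way we find type $\mathbf B_1$.

It remains to consider a long run without frames of one pocket. No frame in it is saturated, and none has three or more pockets, since that would raise the potential. By the proof of Lemma~\ref{lem:growth}, an unsaturated twin can only follow a gate. So after the first frame of the run, all frames are unsafe and gain 2. This is a double horn, and we find type $\mathbf B_3$.

For a gate, the points in the last claim lie on $e$, $l$, and $f$. For a double horn at time $j$, they have levels between $j$ and $j+5$ by Lemma~\ref{lem:horn}(a), and the chord $c_{j-2}x_j$ links the two horns. Lemma~\ref{lem:metric}(a) completes the proof.
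\end{proof}

\section{Finding Witness Vertices}\label{sec:witness}

Let $A\subset{\rm int}(P)$ be nonempty. A vertex $v$ is a \emph{witness} for $A$ if every point next to $v$ illuminates all of $A$ with $k$ reflections. Fix a triangulation of $P$. For a vertex $t$, let $A_D(t)$ be the set of interior points of $P$ in the closed triangles that have a vertex within distance $D$ of $t$. The goal of this section is the following statement, which is proved at its end.

\begin{proposition}\label{prop:witness}
For every $D$ there is a $k_1$ such that, if $k\geq k_1$ and $n\geq2k+3$, then every set $A_D(t)$ has at least $2k+3$ witnesses.
\end{proposition}

Unless a source is named, frames in this section refer to the light sequence
\[L_i=\bigcap_{z\in A}L_i(z).\]
A vertex lit at time $k$ is a witness for $A$. Reflection paths can be reversed, so a wall point that illuminates all of $A$ with $i$ reflections lies in $L_i$.

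\subsection{Raising the potential}

\begin{lemma}\label{lem:catch}
Every nonempty frame with $\Phi\leq1$ whose pockets avoid $A$ is improved by a successor within $O(1)$ time units.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:bottle}, it suffices to treat a bottleneck with $\Phi\leq1$. Let $i$ be its time and $\mu$ its number of non-dark vertices. In each case we send light backwards, from a wall point $y$ just inside a pocket. For a gate, let $Q$ be the part of $P$ that is cut off by $cd$ and contains the window. It has $\mu+2$ vertices and contains $A$.

\smallskip\noindent{\bf Case 1: type $\mathbf B_1$.}
Here $\mu\leq2i+1$. Let $y$ be a generic point of the lower side that sees the opposite side. We claim that $y\in L_i$.

Consider the pockets of the visibility polygon of $y$ that lie in $Q$, with the light sequence $L_j(y)$. Let $p$ be the endpoint of the edge of $y$ that is not a corner. The vertices $c,d,p$ are not dark. As $y$ sees the whole quadrilateral, a chord from these pockets that leaves $Q$ ends in $\sigma$. The wall points of the edge of $y$ lie in $L_1(y)$ by~\eqref{eq:edge}.

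If there is no apex other than $p$, then the only possible window extends the edge of $y$. A point that sees through it is on the inner side of that edge, and lies in $L_0(y)$; for points of $\sigma$ this is Lemma~\ref{lem:gate}(b). We obtain a saturated frame at time 0 with $m\leq\mu-1$.

Otherwise $m\leq\mu-2$. If the lower corner is an endpoint of $f$, then $y$ sees all of $\sigma$ by Lemma~\ref{lem:gate}(b), and we have a frame at time 0. If it is not, then $p$ is reflex, so there are at least two pockets. One round of point steps, which needs only $\mathbf F_1$, leaves at most $\mu-4$ dark vertices. The result is a frame at time 1, because $y$ sees a point of $\sigma$ and hence $\sigma\subseteq L_2(y)$.

In all cases, Lemma~\ref{lem:growth} shows that $y$ illuminates $A$ with $\ceil{(\mu-1)/2}\leq i$ reflections. This proves the claim.

Suppose that $abcd$ is reflex at the higher corner. The extension of the higher side ends on the lower side, and is the window of a pocket with one dark vertex fewer. A point that sees into this pocket from outside lies outside the gate, or on the part of the lower side covered by the claim. So this pocket is a saturated frame at time $i$, of potential $\Phi+1$.

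Suppose that $abcd$ is convex. Take $y\in L_i$ near the lower corner. The pockets of its visibility polygon beyond $cd$ form a frame at time $i+1$. They satisfy Lemma~\ref{lem:split}(i), since the gate is saturated. The gain is at least 3 by Lemma~\ref{lem:gate}(c). A gain of 4 or more raises the potential. For gain 3, hypothesis (ii) holds by the argument following Lemma~\ref{lem:split}, with lines of sight from $y$, and that lemma gives an improvement.

\smallskip\noindent{\bf Case 2: type $\mathbf B_2$.}
Here $\mu\leq2i+2$. Every generic $y\in bc$ sees $\sigma$ and the relative interior of $cd$. The pockets of $y$ in $Q$ have at most $\mu-1$ dark vertices. They contain $ad$ only if the quadrilateral is reflex at $d$, and then $ad$ sees nothing beyond $cd$. So chords from them that leave $Q$ end in $\sigma$, and they form a frame at time 0. By Lemma~\ref{lem:growth}, $y$ illuminates $A$ with $\ceil{\mu/2}\leq i+1$ reflections. Thus all wall points of $bc$ lie in $L_{i+1}$. The next frame has one pocket, which is saturated by $\mathbf S$. This contradicts $\mathbf B_2$, so the case does not occur.

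\smallskip\noindent{\bf Case 3: type $\mathbf B_3$.}
Here $\mu\leq2i+2$. The lines of $e_{i+1}$ and $e'_{i+1}$ meet at most once, so $x_{i+1}\in e'_{i+1}$ and $x'_{i+1}\in e_{i+1}$ cannot both hold. By symmetry and Lemma~\ref{lem:horn}(b), assume that $x_i$ and $x_{i+1}$ have level at most $i$. The dark vertices of $Q_i$ and $Q_{i+1}$ then include no dark vertex of $U_i$ or $U'_i$, and none of $c_{i-2},c_{i-1},c'_{i-1}$. Their number $m$ is therefore at most $\mu-3\leq2i-1$.

Let $y\in e_{i+1}$ be generic, close to $b_{i+1}$, and outside $U_{i+1}$. The lines of $e_i$ and $e_{i+1}$, together with the first window of the second horn, bound a triangle in $P$ whose interior $y$ sees. Every point of $A$ lies in that interior or in $Q_i\cup Q_{i+1}$. The pockets $Q_i,Q_{i+1}$ satisfy $\mathbf F_1$ for $L_0(y)$.

By Lemma~\ref{lem:horn}, a wall point outside these two pockets that sees into them has level between $i-2$ and $i+5$. So it lies in $L_T(y)$ for an absolute constant $T$. Choose $\lambda$ so large that $Q_i$ and $Q_{i+1}$ each have at least $2T$ dark vertices, and take $T$ rounds of point steps. Either every round gains at least 2, or one of the two pockets is exhausted. In both cases at most $m-2T$ dark vertices remain, and now $\mathbf F_2$ holds. By Lemma~\ref{lem:growth}, $y$ illuminates $A$ with $\ceil{(m+1)/2}\leq i$ reflections.

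Hence $L_i$ contains an arc outside $U_{i+1}$ that ends at $b_{i+1}$, and this arc sees $e_i$. It follows that $\{U_{i+1},U'_i\}$ is a successor at time $i$ with larger potential.
\end{proof}

\subsection{The last witness}

Potential 2 guarantees only $2k+2$ non-dark vertices at time $k$. We find one more directly.

\begin{lemma}\label{lem:last}
Let $F_{k-2},F_{k-1},F_k$ be nonempty frames of the standard process, at the indicated times, whose pockets avoid $A$. If all have potential $2$ and $F_k$ is safe, then some dark vertex of $F_k$ is a witness for $A$.
\end{lemma}
\begin{proof}
The frame $F_k$ has exactly $2k+2$ non-dark vertices.

\smallskip\noindent{\bf Case 1: $F_{k-1}$ is saturated.}
Then it is a single gate, and $cd$ cuts off a polygon $Q\supset A$ with $2k+2$ vertices. Let $s$ be next to the vertex $v$ of Lemma~\ref{lem:gate}(c). Attach to $Q$ a triangle on $cd$ slightly larger than $cds$. The resulting simple polygon has $2k+3$ vertices. By the diameter bound of~\cite{BCF+16}, it contains a reflection path with at most $k$ reflections from $s$ to any given point of $A$.

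If the path does not reflect on the two new edges, it is valid in $P$. Otherwise let $y\in Q$ be the point that follows the last such reflection. It is seen through $cd$. If $y$ lies outside the gate, this line of sight also crosses $ab$, so $y$ sees a point of $\sigma$. If $y$ lies on a side, then the quadrilateral is convex at the corner of that side, and $y$ sees a point of $\sigma$ by Lemma~\ref{lem:gate}(b). As $s$ sees $\sigma$, we can replace the path up to $y$ by one with a single reflection. Thus $v$ is a witness.

\smallskip\noindent{\bf Case 2: $F_{k-1}$ is not saturated.}
We may assume that no dark vertex of $F_k$ is lit at time $k$. We first show that $F_k$ is a single pocket, obtained by a slow step, and that
\begin{equation}\label{eq:h}
\text{all wall points outside $F_k$ that see into it lie in $L_{k-1}$ or on one edge $h$,}
\end{equation}
where we disregard the triangle removed by that step.

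Suppose that $F_{k-1}$ is unsafe. Then it has one pocket, with a slow step, and it arose by point steps. If $F_{k-2}$ has only one base, take it as $h$ and apply $\mathbf S$. Otherwise $F_{k-2}$ has two pockets of gain 1. The window of $F_{k-1}$ is collinear with one of their bases, and we take the other as $h$.

Suppose that $F_{k-1}$ is a twin. Both its pockets have gain 1, and by the proof of Lemma~\ref{lem:growth} it arose by a wide step. The extension of either lead edge beyond its apex moves away from the line of the common base. So it can end in the other pocket only on the lead edge of that pocket, and this cannot happen for both. If both steps were slow, then $\mathbf S$ and Lemma~\ref{lem:shortcut} would give a dark vertex of $F_k$ lit at time $k$. Hence one pocket is a triangle, and we take its lead edge as $h$. This proves~\eqref{eq:h}.

Let $a,b,c,d,e,l$ refer to the pocket of $F_{k-1}$ that takes the slow step. The diagonal $ac$ cuts off a polygon $Q\supset A$ with $2k+2$ vertices, and the vertices beyond $ac$ are the dark vertices of $F_k$. By~\eqref{eq:h} and our assumption, only wall points of $Q$ on $h$ see any of them. We select two of these vertices, possibly equal.
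\begin{itemize}
\item Rotate the window of $F_k$ about $c$, sliding its foot along $l$ towards $d$, until it contains a second vertex $u$. Let $z$ be the final position of the foot. The triangle $acz$ lies in $P$.
\item Rotate the ray from $a$ through $c$ towards $d$ until it meets another vertex $w$ that is seen from $a$ or equals $d$. The rays strictly between $ac$ and $aw$ hit a single edge, and sweep a triangle $\Delta$ in $P$.
\end{itemize}
The segment $uc$ extends beyond $c$ into $Q$. So does $wa$ beyond $a$, as the angle at $a$ outside the pocket is at least $\pi$. Let $y_c$ and $y_a$ be the wall points where they end. Points near $y_c$ see $u$, and points near $y_a$ see $w$. Hence $y_c,y_a\in h$.

Let $s$ be next to $u$. It sees $ac$ and $az$, and through $ac$ it sees only $h$. Its pockets in $Q$ therefore form a twin with apices $a,c$, base $h$, and $2k$ dark vertices. We verify $\mathbf F_2$ at time 0 for the source $s$. Consider a chord that crosses $ac$ from a wall point of $Q$ not on $h$. Before crossing $ac$, it crosses $cy_c$ or $ay_a$. In the first case it cannot cross the line $cu$ again, so it ends on $az$, in $L_0(s)$. In the second case it cannot cross the line $aw$ again, so it ends on the side of $\Delta$ opposite $a$. That end is seen from points of $l$ near $a$, and lies in $L_1(s)$.

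We thus have a safe frame at time 0 with $m=2k$. By Lemma~\ref{lem:growth}, $s$ illuminates $A$ with $k$ reflections, and $u$ is a witness.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:witness}]
Let $A=A_D(t)$. Every point of $A$ sees a vertex within distance $D$ of $t$, and hence a wall point within distance $D+O(1)$. So $L_i$ contains all wall points within distance $i-D-O(1)$ of $t$. Lemma~\ref{lem:start} with $\rho=D+O(1)$ gives a frame at time $O(D+1)$ in which all non-dark vertices are lit. Its pockets avoid $A$, because no triangle defining $A$ has a dark vertex. Its potential is at least $-O(D+1)$.

Apply Lemma~\ref{lem:catch} repeatedly. By time $O(D+1)$, which is at most $k-2$ if $k_1$ is large, we have a successor that is empty or has potential at least 2. Continue with the standard process until time $k$. All non-dark vertices are then witnesses. If there are fewer than $2k+3$ of them, then the frame is nonempty and safe, there are exactly $2k+2$, and the potential has been 2 since time $k-2$. Lemma~\ref{lem:last} supplies another witness.
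\end{proof}

\section{Placing the Sources}\label{sec:place}

Put $N=2k+3\leq n$. A source \emph{covers} a vertex $x$ if it illuminates, with $k$ reflections, all interior points of $P$ in the closed triangles at $x$. It suffices to cover all vertices. By Lemma~\ref{lem:metric}(a), there is an integer $\gamma=O(1)$, independent of $D$, with these two properties.
\begin{itemize}\itemsep 0pt
\item A source that sees a wall point $p$, or is next to a vertex $p$, covers all vertices within distance $k-\gamma$ of $p$.
\item Every witness for $A_D(t)$ is within distance $k+\gamma$ of $t$. (Consider a target next to $t$.)
\end{itemize}
Let $r=k-\gamma-2\delta$ and $R=2r-k-\gamma$. Both are $k-O(1)$. Write $B(t,\rho)$ for the set of vertices of $P$ within distance $\rho$ of a vertex $t$, and call $t$ \emph{slim} if $|B(t,R)|<N$.

The closures of the sets of wall points within distance $i$ of $t$ form a light sequence. For this sequence, Lemma~\ref{lem:start} gives a frame at time $\rho+O(1)$, and Lemma~\ref{lem:growth} yields
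\begin{equation}\label{eq:ball}
|B(t,\rho+j)|\geq\min\{n,\ |B(t,\rho)|+2j-O(1)\}\qquad(\rho,j\geq0).
\end{equation}
The next lemma says that all shortest paths leave a slim vertex in nearly the same way.

\begin{lemma}\label{lem:slim}
If $t$ is slim, then for all vertices $u$ and $x$,
\[\dist(u,x)\leq\dist(t,u)+\dist(t,x)-2\min\{\dist(t,u),\dist(t,x),k\}+O(1).\]
\end{lemma}
\begin{proof}
Let $\rho$ be the displayed minimum minus a large constant $E$. If $\rho<1$, use the triangle inequality. Otherwise start from the frame at time $\rho+O(1)$ described above. Its potential is at least $-O(1)$ by~\eqref{eq:ball}. The non-dark vertices of a successor at time $i$ lie in $B(t,i+O(1))$. Since $t$ is slim, \eqref{eq:ball} shows that every successor at a time $i\leq R-O(1)$ is nonempty and has potential $O(1)$.

So only $O(1)$ improvements are possible, and Lemma~\ref{lem:bottle} leads to a bottleneck at time $\rho+O(1)$, with a constant independent of $E$. All boundary points outside its pockets are within distance $\rho+O(1)$ of $t$. For large $E$, shortest paths in $H$ from $t$ to $u$ and to $x$ therefore contain wall points in the pockets. The first such points are at distance greater than $\rho$ from $t$, and within distance $O(1)$ of each other by Lemma~\ref{lem:bottle}. Joining the two paths there proves the claim.
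\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a large constant $D$, and then $k_0$ large in terms of $D$. For each vertex $t$, let $K(t)$ be the set of witnesses for $A_D(t)$. By Proposition~\ref{prop:witness}, $|K(t)|\geq N$. We place sources in two phases.

\smallskip\noindent{\bf Phase 1.}
Two slim vertices $t,t'$ form a \emph{pair} if $\dist(t,t')>2r$ and $K(t)\cap K(t')\neq\emptyset$. While there is a pair of unmarked vertices, put a source next to some $u\in K(t)\cap K(t')$, and mark all vertices within distance $1.6k$ of $t$ or $t'$.

This source covers the vertices it marks. Indeed, $R<\dist(t,u)\leq k+\gamma$. Let $\dist(t,x)\leq1.6k$. If $\dist(t,x)\leq D$, then $x$ is covered because $u\in K(t)$. Otherwise Lemma~\ref{lem:slim} gives
\[\dist(u,x)\leq|k-\dist(t,x)|+O(1)\leq k-\gamma,\]
by the choice of $D$ and $k_0$. The same applies to $t'$.

\smallskip\noindent{\bf Phase 2.}
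This is the greedy method of~\cite{CE07}. Fix a wall point $o$. While there are unmarked vertices, choose one farthest from $o$ as a \emph{center} $t$. Let $p$ be the wall point at distance $r$ from $t$ on a shortest path to $o$, or $p=o$ if that path is shorter. Put a source at an interior point that sees $p$, and mark every unmarked vertex $x$ with $\dist(t,x)\leq2r$.

For such $x$ we have $\dist(p,x)\leq r+2\delta=k-\gamma$. This is clear if $p=o$. Otherwise it follows from Lemma~\ref{lem:metric}(b), which gives
\[\dist(p,x)+\dist(o,t)\leq\max\{r+\dist(o,x),\ \dist(o,t)-r+\dist(t,x)\}+2\delta.\]
So all vertices are covered when the phase ends.

\smallskip\noindent{\bf Counting.}
Charge to the source of a pair $t,t'$ the set $B(t,0.55k)\cup B(t',0.55k)$. The two balls are disjoint, so by~\eqref{eq:ball} they contain at least $2.2k-O(1)\geq N$ vertices. Charge to the source of a center $t$ the set $K(t)$ if $t$ is slim, and $B(t,R)$ if not. Each of these sets has at least $N$ vertices.

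The charged sets are pairwise disjoint. A vertex of a chosen pair is at distance greater than $1.6k>0.55k+k+\gamma$ from all centers and all other chosen pairs. Two centers are at distance greater than $2r=R+k+\gamma$, which settles the case that one of them is not slim. Two slim centers have no common witness, since they would form an unmarked pair at the end of Phase~1. Hence there are at most $\floor{n/N}$ sources.

\smallskip\noindent{\bf Lower bound.}
Let $k\geq0$ and $g=\floor{n/N}$. We may assume $g\geq2$. From each of $g$ points on an upper semicircle, draw a path of $k+1$ segments upwards. The first segment is vertical, and the rest form a zig-zag narrow enough for the paths to be disjoint. Thicken each path to a tooth of width $\eta$ that ends in a sharp tip. A tooth has $2k+3$ vertices, two of them on the semicircle. Let $P$ be the union of the teeth and the convex hull of these $2g$ vertices. Add $n-gN$ vertices on the bottom edge and perturb into general position.

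By induction on $j\leq k$, the points reachable from a tip with $j$ links converge, as $\eta\to0$, into the top $j$ segments of its path. One more link adds only a thin neighborhood of the vertical segment and its downward extension. For small $\eta$, the regions reachable from different tips with $k+1$ links are thus disjoint, and the same holds for interior targets next to the tips. Each target needs its own source.
\end{proof}

\section{Conclusions}

For $k\geq k_0$, diffuse reflection paths obey the same art gallery bound as unrestricted link paths, for every number of vertices. We conjecture that Theorem~\ref{thm:main} holds for all $k$. Our proof does not reach small $k$, because raising the potential takes a constant number of steps and the charging argument must absorb the hyperbolicity constant. It also remains open whether general position can be dropped, and whether the sources can be found in near-linear time, as a single source can~\cite{FTW16}.

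\end{document}
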